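# A short proof of the Bernhoff–Golse theorem on kinetic boundary layers with phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernhoff and Golse proved that the half-space problem for the hard-sphere Boltzmann equation, with small incoming data and small far-field velocity $u$, has a solution decaying exponentially, uniformly in $u$, if and only if the data satisfy two scalar conditions. We give a short proof that uses no earlier result on half-space problems. It needs no generalized eigenvalue problem, no penalization and no Green function. It also shows that the two conditions are analytic and independent, and that nonnegative data give nonnegative solutions.

## 1. Introduction

### The theorem

For hard spheres, the collision integral is
$$
\mathcal B(F,F)(v)=\iint_{\mathbb R^3\times\mathbb S^2}(F'F'_*-FF_*)\,|(v-v_*)\cdot\omega|\,d\omega\,dv_* .
$$
Here $F_*,F',F'_*$ are the values of $F$ at $v_*$, $v'=v-((v-v_*)\cdot\omega)\omega$ and $v'_*=v+v_*-v'$. Put
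$$
M_{\rho,u,\theta}(v)=\frac{\rho}{(2\pi\theta)^{3/2}}e^{-|v-(u,0,0)|^2/2\theta},\qquad m_u=\sqrt{M_{1,u,1}},\qquad m=m_0,
$$
$$
\langle v\rangle=1+|v|,\qquad |h|_s=\operatorname*{ess\,sup}_v\,\langle v\rangle^s|h(v)|,\qquad Z=\operatorname{span}\{m,|v|^2m\}.
$$
As in [BG], **all data and solutions are invariant under $(v_1,v_2,v_3)\mapsto(v_1,-v_2,-v_3)$**. All function spaces below consist of real functions with this symmetry.

Given $b$ on $\{v_1>0\}$, we seek $f(x,v)$, $x>0$, such that
$$
v_1\partial_xF=\mathcal B(F,F)\quad\text{for } F=m_u^2+m_uf, \tag{1}
$$
$$
f(0,v)=b(v)\quad\text{for }v_1>0, \tag{2}
$$
$$
\langle v\rangle^3|f(x,v)|\le Ee^{-\gamma x}. \tag{3}
$$
Equations hold in the sense of distributions. For a.e. $v$, a solution is then locally absolutely continuous in $x\in[0,\infty)$, which gives a meaning to (2).

**Theorem.** *There is $\gamma_0>0$ such that, for each $\gamma\in(0,\gamma_0]$, there are $\varepsilon,E,C_0>0$ and $R\in(0,1)$ with the following property. If $|u|\le R$ and $|b|_3\le\varepsilon$, there is exactly one pair $(f,a)$ with $a\in Z$ that satisfies (1), (3) and*
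$$
f(0,v)=b(v)+a(v)\quad\text{for }v_1>0. \tag{4}
$$
*It depends real-analytically on $(u,b)$, and $\langle v\rangle^3|f|\le C_0|b|_3e^{-\gamma x}$.*

*In particular, (1)–(3) has a solution if and only if the two coordinates of $a=a(u,b)$ vanish, and the solution is then unique.*

This gives the main theorem of Bernhoff and Golse [BG, Theorem 2.1], with $u=0$ included. The translation is as follows.

- Their variable is $\xi=v-(u,0,0)$, their unknown is $f/m_u$, and their datum is $b/m_u$. Their weight $\langle\xi\rangle^3$ is within a factor $8$ of ours. So their statement holds with $E/8$ and $\min(\varepsilon/8,\,E/(512C_0))$ in place of $E$ and $\varepsilon$.
- They require the decay bound for all rates below a threshold. This is equivalent to the bound at the threshold, which we take to be $\gamma_0$.
- Their two conditions are flux integrals of auxiliary objects constructed in their proof. Ours have the same form, see (13), with our own auxiliary objects. The formulas differ, but both are necessary and sufficient for solvability, so for a given class of solutions they select the same data.

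### Previous results

Sone, Aoki and their collaborators found the structure of the solution set by asymptotics and numerics; see [BGS]. The linear theory is due to Bardos–Caflisch–Nicolaenko [BCN], Coron–Golse–Sulem [CGS] and Golse–Poupaud [GP]. Ukai, Yang and Yu [UYY] solved the nonlinear problem by penalization for fixed $u\notin\{0,\pm\sqrt{5/3}\}$. Golse [Go] extended their method to $u=0$.

The difficulty near $u=0$ is a slow mode whose decay rate is of order $|u|$. I know of two treatments of the nonlinear problem in this regime.

- Liu and Yu [LY] construct invariant manifolds from the Green function of the time-dependent equation. Their work covers many other regimes as well.
- Bernhoff and Golse [BG] give the simpler proof. They construct the slow mode by analytic perturbation theory and remove it by a Lyapunov–Schmidt reduction. They then solve a penalized problem uniformly in $u$, and remove the penalization through a second eigenvalue problem.

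Later work on uniform decay keeps the penalization. This includes Bernhoff's abstract linear theory [Be] and Chen's continuity and regularity results [Ch].

### What is new

The proof rests on two simplifications.

1. **Only the linear problem at $u=0$ is needed.** In the frame of the wall, the transport operator and the set of incoming velocities do not depend on $u$. The parameter enters only the collision term, as a perturbation of norm $O(|u|)$, and the contraction that handles the nonlinearity absorbs it. Since $R$ is chosen after $\gamma$, the slow mode lies outside the function space and is never constructed.

2. **That linear problem needs no penalization.** The linearized operator is coercive on the subspace where four fluxes vanish. One duality argument on this subspace gives existence, exponential decay and the two-dimensional correction $a$ together.

Sections 2–4 contain the whole proof. Section 5 deduces the smoothness and independence of the two conditions, and the nonnegativity of $F$. The method of [BG] did not establish these properties; see [BG, §2].

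## 2. The linearized operator

Let $(g,h)=\int gh\,dv$ and $V=L^2(\langle v\rangle dv)$. The *flux form* $[g,h]=(v_1g,h)$ is continuous on $V$. Define
$$
T(h;f,g)=\frac12\iint h_*\,(f'g'_*+g'f'_*-fg_*-gf_*)\,|(v-v_*)\cdot\omega|\,d\omega\,dv_* .
$$
Since $m_u'm_{u*}'=m_um_{u*}$, we have $\mathcal B(m_uf,m_uf)=m_uT(m_u;f,f)$. The linearized collision operator at $u=0$ is $L=-2T(m;m,\cdot)$.

We quote only the following classical properties of $L$, which go back to Hilbert and Grad. See [CIP, §7.2], [Gl, Ch. 3], and [BCN, (2.14)] for the weighted form of the spectral gap.

**(H1)** $L=\nu-K$, where $\nu_-\langle v\rangle\le\nu(v)\le\nu_+\langle v\rangle$ with $\nu_\pm>0$. The gain and loss parts of $K$ have symmetric kernels $k_2,k_1\ge0$. Thus $K$ has kernel $k_2-k_1$, and
$$
(k_1+k_2)(v,w)\le\kappa(v-w),\qquad \kappa(z)=C|z|^{-1}e^{-|z|^2/10}.
$$

**(H2)** $L$ is self-adjoint on $L^2$ with domain $\{h:\langle v\rangle h\in L^2\}$, and it commutes with $v_1\mapsto-v_1$. Its kernel is $\mathcal N=Z\oplus\mathbb Rv_1m$ and its range is $\mathcal N^\perp$. If $P$ is the orthogonal projection onto $\mathcal N$, then $(Lh,h)\ge c\|h-Ph\|_V^2$ for all $h\in V$, with $c>0$.

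The function $\kappa$ satisfies
$$
\kappa\in L^1\cap L^2,\qquad \kappa*\langle v\rangle^{-s}\le C_s\langle v\rangle^{-s}\quad(s\ge0),\qquad \kappa*|v_1|^{-1/2}\le C. \tag{5}
$$
The second property follows from $\langle v\rangle\le\langle v-w\rangle\langle w\rangle$. The third follows from $\iint\kappa(z)\,dz_2dz_3\le Ce^{-z_1^2/10}$.

### Four fluxes

By parity and the identity $\int v_1^2(|v|^2-5)m^2dv=0$, the function $v_1(|v|^2-5)m$ lies in $\mathcal N^\perp$. So we may define
$$
e_1=m,\qquad e_2=c_0(|v|^2-5)m,\qquad o_1=v_1m,\qquad o_2=L^{-1}(v_1e_2)\in\mathcal N^\perp .
$$
Since $[e_2,o_2]=(Lo_2,o_2)>0$, we can choose $c_0>0$ so that $[e_2,o_2]=1$.

The $e_j$ form a basis of $Z$ and are even in $v_1$, while the $o_j$ are odd. Also $[e_1,o_1]=1$, $[e_1,o_2]=(o_1,o_2)=0$ and $[e_2,o_1]=0$. Hence
$$
[e_i,e_j]=[o_i,o_j]=0,\qquad [e_i,o_j]=\delta_{ij}. \tag{6}
$$
Put
$$
G=\operatorname{span}\{e_1,e_2,o_1,o_2\},\qquad W=\{w\in V:[w,g]=0\text{ for all }g\in G\}.
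$$
Then $\mathcal N\subset G\subset V$ and $LG\subset v_1G\subset L^2$. By (6),
$$
\Pi h=\sum_{j=1}^2\big([h,o_j]e_j+[h,e_j]o_j\big)
$$
is a bounded projection of $V$ onto $G$, with kernel $W$. Splittings of this kind are classical in transport theory [GMP], and [LLS] uses the same fluxes as damping terms.

If $w\in W$, then $w=(I-\Pi)(w-Pw)$. So (H2) gives $(Lw,w)\ge\lambda\|w\|_V^2$ on $W$ for some $\lambda>0$. Set $\gamma_0=\frac12\min(\lambda,\nu_-)$. For $0<\gamma\le\gamma_0$, the operator $L_\gamma=L-\gamma v_1$ and the function $\mu=\nu-\gamma v_1$ satisfy
$$
(L_\gamma w,w)\ge\gamma_0\|w\|_V^2\quad(w\in W),\qquad \mu(v)\ge\gamma_0\langle v\rangle. \tag{7}
$$

## 3. The linear problem at $u=0$

For functions $\varphi(x)$ and $f(x,v)$, put
$$
\|\varphi\|_{(\gamma)}=\|e^{\gamma x}\varphi\|_{L^2(\mathbb R_+)}+\|e^{\gamma x}\varphi\|_{L^\infty(\mathbb R_+)},\qquad
\|f\|_{s,\gamma}=\operatorname*{ess\,sup}_v\,\langle v\rangle^s\|f(\cdot,v)\|_{(\gamma)} .
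$$
Let $X_s^\gamma$ be the Banach space with norm $\|\cdot\|_{s,\gamma}$. The following is a version of the classical Milne theorem [BCN, CGS, GP]. It allows sources that are not orthogonal to $\mathcal N$.

**Proposition.** *Let $0<\gamma\le\gamma_0$ and $D:=|b|_3+\|S\|_{2,\gamma}<\infty$. There is exactly one pair $(f,a)\in X_3^\gamma\times Z$ such that*
$$
v_1\partial_xf+Lf=S,\qquad f(0)=b+a\quad\text{on }\{v_1>0\}. \tag{8}
$$
*It satisfies $\|f\|_{3,\gamma}+|a|_3\le CD$, where $C$ depends only on $\gamma$.*

**Proof.**

*Step 0: uniqueness.* Let $b=0$ and $S=0$. For $g\in G$ we have $\partial_x[f,g]=-(f,Lg)$, and $[f,g]\to0$ as $x\to\infty$. This gives $[f,g]=0$ for $g\in\mathcal N$. It then gives $[f,o_2]=0$, because $(f,Lo_2)=[f,e_2]=0$. Thus $f(x)\in W$ for all $x\ge0$.

In particular $[f(0),a]=0$, and $[a,a]=0$ by (6). The energy identity therefore reads
$$
2\int_0^\infty(Lf,f)\,dx=[f(0),f(0)]=[f(0)-a,f(0)-a].
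$$
The right side is nonpositive, since $f(0)-a$ vanishes for $v_1>0$. Coercivity on $W$ gives $f=0$, and then $a=0$.

*Step 1: the component in $G$.* Since $\langle v\rangle^{-2}\in L^2$, we have $\|e^{\gamma x}S\|_{L^2_{x,v}}\le CD$. Let $J\varphi(x)=-\int_x^\infty\varphi$. Young's inequality gives $\|J\varphi\|_{(\gamma)}\le C\|e^{\gamma x}\varphi\|_{L^2}$. Define $g=\sum_j(\alpha_je_j+\beta_jo_j)$, where
$$
\beta_j=J\big((S,e_j)\big),\qquad \alpha_1=J\big((S,o_1)\big),\qquad \alpha_2=J\big((S,o_2)-\beta_2\big).
$$
Since $Lg=\beta_2v_1e_2$,
$$
v_1\partial_xg+Lg=v_1\sum_j\big((S,o_j)e_j+(S,e_j)o_j\big).
$$
Put $\tilde S=e^{\gamma x}(S-v_1\partial_xg-Lg)$ and $\tilde b=(b-g(0))\mathbf 1_{v_1>0}$. By (6), $\tilde S(x)$ is $L^2$-orthogonal to $G$. Moreover
$$
\|e^{\gamma x}g\|_{L^2_{x,v}}+\|\tilde S\|_{L^2_{x,v}}+\|\tilde b\|_V\le CD .
$$

*Step 2: the component in $W$.* We use the argument behind Lions' version of the Lax–Milgram lemma [Li]. Let $H=L^2(\mathbb R_+;W)$, and let $V_+$ be the space of $\chi\in V$ that vanish for $v_1<0$. The test functions are the $\psi\in C^1_c([0,\infty);V)$ such that
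$$
\psi(0)\in V_+,\qquad [\psi(0),e_1]=[\psi(0),e_2]=0 .
$$
For such $\psi$ and for $h\in H$, put
$$
B(h,\psi)=\int_0^\infty\big(-[h,\partial_x\psi]+(L_\gamma h,\psi)\big)\,dx,\qquad
\ell(\psi)=\int_0^\infty(\tilde S,\psi)\,dx+[\tilde b,\psi(0)].
$$
By the Riesz theorem, $B(h,\psi)=(h,A\psi)_H$ for a linear map $A$ from test functions to $H$. Let
$$
\hat\psi=(I-\Pi)\psi\in H,\qquad p(\psi)^2=\|\hat\psi\|_H^2+\int_{v_1>0}v_1\psi(0)^2\,dv .
$$
Since $\tilde S\perp G$, the Cauchy–Schwarz inequality gives $|\ell(\psi)|\le CD\,p(\psi)$.

Since $L_\gamma G\subset v_1G$, the component $\Pi\psi$ does not contribute to $B(h,\psi)$ when $h\in H$. The conditions on $\psi(0)$ give $\Pi\psi(0)\in Z$ and $[\psi(0),\Pi\psi(0)]=0$. Hence $[\hat\psi(0),\hat\psi(0)]=[\psi(0),\psi(0)]$ by (6). Using (7), we obtain
$$
p(\psi)\|A\psi\|_H\ge B(\hat\psi,\psi)=\tfrac12[\psi(0),\psi(0)]+\int_0^\infty(L_\gamma\hat\psi,\hat\psi)\,dx\ge c\,p(\psi)^2 .
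$$
It follows that $|\ell(\psi)|\le CD\|A\psi\|_H$. So $A\psi\mapsto\ell(\psi)$ is a well-defined bounded functional on the range of $A$. The Hahn–Banach and Riesz theorems give $h\in H$ such that
$$
\|h\|_H\le CD,\qquad B(h,\psi)=\ell(\psi)\quad\text{for every test function }\psi. \tag{9}
$$

Test functions supported in $x>0$ are unconstrained, so $v_1\partial_xh+L_\gamma h=\tilde S$. Thus $h(\cdot,v)\in H^1(\mathbb R_+)$ for a.e. $v$, and
$$
\int|v_1|\,h(0,v)^2\,dv\le2\iint|h|\,|\tilde S-L_\gamma h|\,dx\,dv\le CD^2 . \tag{10}
$$
Now take $\psi=\eta(x)\chi(v)$ with $\eta(0)=1$ in (9), and integrate by parts. We find that the functional $\chi\mapsto[h(0)-\tilde b,\chi]$ on $V_+$ vanishes on the common kernel of $[e_1,\cdot]$ and $[e_2,\cdot]$. It is therefore a linear combination of these two functionals. This means that
$$
h(0)=\tilde b+a\quad\text{on }\{v_1>0\}\qquad\text{for some }a\in Z .
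$$
Since $\dim Z=2$, (10) gives $|a|_3\le CD$. The function $f=g+e^{-\gamma x}h$ solves (8), and $\|e^{\gamma x}f\|_{L^2_{x,v}}\le CD$.

*Step 3: pointwise bounds.* This is a bootstrap in the manner of Grad. The function $\phi=e^{\gamma x}f$ solves
$$
v_1\partial_x\phi+\mu\phi=K\phi+e^{\gamma x}S .
$$
For a.e. $v$, both $\phi(\cdot,v)$ and the right side lie in $L^2(\mathbb R_+)$. Integrate from $0$ if $v_1>0$, and from $+\infty$ if $v_1<0$. By (7),
$$
|\phi(x,v)|\le CD\langle v\rangle^{-3}e^{-\gamma_0x}+\int_0^\infty U_v(x-y)\,|K\phi+e^{\gamma y}S|(y,v)\,dy,
$$
where $U_v(z)=|v_1|^{-1}e^{-\mu|z|/|v_1|}$. Direct integration gives
$$
\|U_v\|_{L^1(\mathbb R)}=2/\mu\le C\langle v\rangle^{-1},\qquad \|U_v\|_{L^2(\mathbb R)}=(\mu|v_1|)^{-1/2}.
$$
Both norms are at most $C|v_1|^{-1/2}$.

Let $n(v)=\|f(\cdot,v)\|_{(\gamma)}$ and $n_2(v)=\|\phi(\cdot,v)\|_{L^2}$. By Minkowski's inequality, $\|K\phi\|_{L^q_x}\le\kappa*\|\phi\|_{L^q_x}$ for $q=2,\infty$. Young's inequality in $x$ now gives two bounds:
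$$
n\le CD\langle v\rangle^{-3}+C|v_1|^{-1/2}\,\kappa*n_2,\qquad
n\le CD\langle v\rangle^{-3}+C\langle v\rangle^{-1}\,\kappa*n .
$$
Since $\kappa*n_2\le\|\kappa\|_{L^2}\|n_2\|_{L^2}\le CD$, the first bound yields $n\le CD|v_1|^{-1/2}$. Applying the second bound three times, with (5), yields successively
$$
n\le CD\langle v\rangle^{-1},\qquad n\le CD\langle v\rangle^{-2},\qquad n\le CD\langle v\rangle^{-3}.\qquad\blacksquare
$$

## 4. Proof of the Theorem

Since $T(m_u;m_u,m_u)=0$, equation (1) is equivalent to
$$
v_1\partial_xf+Lf=Q_u(f):=2T(m_u;m_u,f)-2T(m;m,f)+T(m_u;f,f).
$$

Conservation of energy gives $\langle v\rangle\le\langle v'\rangle\langle v'_*\rangle$. Hence each of the products $f'g'_*$, $g'f'_*$, $fg_*$, $gf_*$ is at most $\langle v\rangle^{-3}|f|_3|g|_3$ in absolute value. Since $|v-v_*|\le\langle v\rangle\langle v_*\rangle$,
$$
|T(h;f,g)|_2\le C|h|_5|f|_3|g|_3 . \tag{11}
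$$
If $f$ and $g$ also depend on $x$, apply Minkowski's inequality and $\|\varphi_1\varphi_2\|_{(\gamma)}\le\|\varphi_1\|_{(\gamma)}\|\varphi_2\|_{L^\infty}$. The same computation then gives
$$
\|T(h;f,g)\|_{2,\gamma}\le C|h|_5\,\|f\|_{3,\gamma}\,\|\langle v\rangle^3g\|_{L^\infty_{x,v}} .
$$
The function $m_u(v)$ is holomorphic in $u$, and is bounded by a fixed Gaussian when $u$ ranges over a complex disc. By Cauchy's estimates, $u\mapsto m_u$ is analytic for the norm $|\cdot|_5$. In particular $|m_u-m|_5\le C|u|$ for $|u|\le1$. By trilinearity,
$$
\|Q_u(f)-Q_u(g)\|_{2,\gamma}\le C\big(|u|+\|f\|_{3,\gamma}+\|g\|_{3,\gamma}\big)\|f-g\|_{3,\gamma}. \tag{12}
$$

Let $(\mathcal S(b,S),\mathcal A(b,S))$ be the solution of (8), and put $\Phi(f)=\mathcal S(b,Q_u(f))$. We use the Proposition at the two rates $\gamma$ and $\gamma/2$. By uniqueness, the two solution operators agree where both are defined. In either space, a pair $(f,a)$ solves (1) and (4) if and only if
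$$
f=\Phi(f),\qquad a=\mathcal A(b,Q_u(f)).
$$
By the Proposition and (12), there is $C_1\ge1$ such that, in both $X_3^\gamma$ and $X_3^{\gamma/2}$,
$$
\|\Phi(0)\|\le C_1|b|_3,\qquad \|\Phi(f)-\Phi(g)\|\le C_1\big(|u|+\|f\|+\|g\|\big)\|f-g\| .
$$
Choose
$$
R=\frac1{6C_1},\qquad E=\frac R{1+\gamma^{-1/2}},\qquad C_0=2C_1,\qquad \varepsilon=\frac E{2C_0}.
$$
For $|u|\le R$, the map $\Phi$ is $\frac12$-Lipschitz on the closed ball of radius $R$ in either space.

*Existence.* $\Phi$ maps the closed ball of radius $C_0|b|_3\le E/2$ in $X_3^\gamma$ into itself. Its fixed point $f$ there satisfies (3) and the stated bound.

*Uniqueness.* Every function satisfying (3) lies in the closed ball of radius $R$ in $X_3^{\gamma/2}$. In that ball $\Phi$ has at most one fixed point.

*Analyticity.* As a map into $X_3^\gamma$, $\Phi$ is analytic in $(u,b,f)$, and $\|D_f\Phi\|\le\frac12$ at the fixed point. By the analytic implicit function theorem, $f$ is analytic in $(u,b)$. Hence so is $a=\mathcal A(b,Q_u(f))$.

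Finally, $f$ solves (1)–(3) exactly when the pair $(f,0)$ satisfies (1), (3) and (4). This proves the last assertion. $\blacksquare$

**The conditions in flux form.** Put $\mathfrak R_u[b]=(I-\Pi)f(0)-a$ and write $a=a_1e_1+a_2e_2$. By (6), $[o_j,\mathfrak R_u[b]]=-a_j$. So the two conditions are
$$
\int v_1\,o_j\,\mathfrak R_u[b]\,dv=0,\qquad j=1,2. \tag{13}
$$
This is the form $\int(\xi_1+u)Y_j\,\mathfrak R\,M_{1,0,1}(\xi)\,d\xi=0$ used in [BG], with $Y_j=o_j/m_u$ and $\mathfrak R=\mathfrak R_u[b]/m_u$.

## 5. Consequences

**Corollary.**

1. *For $|u|\le R$, the data $b$ with $|b|_3<\varepsilon$ for which (1)–(3) is solvable form an analytic submanifold of codimension exactly two.*
2. *There are analytic functions $\rho(u),\theta(u)$, defined near $0$ and equal to $1$ at $0$, with the following property. For $(u,\rho,\theta)$ near $(0,1,1)$, problem (1), (3) with $F(0,v)=M_{\rho,0,\theta}(v)$ for $v_1>0$ is solvable if and only if $(\rho,\theta)=(\rho(u),\theta(u))$.*
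3. *After decreasing $\varepsilon$, the solution of (1)–(3) satisfies $F\ge0$ whenever $m_u+b\ge0$.*

Part 2 gives Sone's evaporation curve near $u=0$, together with its analytic continuation into the condensation region $u<0$.

**Proof.** (1) By uniqueness, $a(u,b+z)=a(u,b)-z$ for small $z\in Z$. So $D_ba$ is onto $Z$, and the implicit function theorem applies. The manifold is nonempty, since $a(u,0)=0$.

(2) The datum is $b=M_{\rho,0,\theta}/m_u-m_u$. It is analytic in $(u,\rho,\theta)$ near $(0,1,1)$ for the norm $|\cdot|_3$, by the argument used for $m_u$. At that point,
$$
b=0,\qquad \partial_\rho b=m,\qquad \partial_\theta b=\tfrac12(|v|^2-3)m .
$$
These two derivatives form a basis of $Z$, on which $D_ba=-I$. So the implicit function theorem solves $a=0$ for $(\rho,\theta)$.

(3) We use the fact that the negative part of $F$ can live only at large velocities. Arkeryd and Nouri [AN] use a related idea for stationary solutions.

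Let $\phi=m_u+f$ and $n=\max(-\phi,0)\le|f|$. Put $\delta=C_0\varepsilon$ and $\eta=\|\langle v\rangle^3n\|_{L^\infty_{x,v}}\le\delta$. Where $n>0$ we have $\langle v\rangle^3m_u<\delta$. This forces $\langle v\rangle\ge\Lambda$, where $\Lambda=\Lambda(\delta)\to\infty$ as $\delta\to0$, uniformly for $|u|\le1$. Hence $n\le\Lambda^{-1}\eta\langle v\rangle^{-2}$.

Let $T^+$ be the gain part of $T$, which also obeys (11). Equation (1) reads
$$
v_1\partial_x\phi+\tilde\nu\phi=T^+(m_u;\phi,\phi),\qquad \tilde\nu=\iint F_*\,|(v-v_*)\cdot\omega|\,d\omega\,dv_* .
$$
For small $\delta$ we have $\tilde\nu\ge(\nu_-/2-C\delta)\langle v\rangle\ge c\langle v\rangle$. The operator $2T^+(m_u;m_u,\cdot)$ is a translate of the gain part of $K$, so its kernel is at most $\kappa(v-w)$. The positive part of $\phi$ is at most $m_u+|f|$. By (5) and (11),
$$
T^+(m_u;\phi,\phi)\ge-2T^+(m_u;m_u+|f|,n)\ge-C(\Lambda^{-1}+\delta)\,\eta\,\langle v\rangle^{-2}.
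$$
For $v_1>0$, integrate from $x=0$, where $\phi\ge0$. For $v_1<0$, integrate from $+\infty$, where $\phi\to m_u>0$. In both cases
$$
\phi\ge-C(\Lambda^{-1}+\delta)\,\eta\,\langle v\rangle^{-3}.
$$
Thus $\eta\le C(\Lambda^{-1}+\delta)\eta$, and so $\eta=0$ when $\delta$ is small. $\blacksquare$
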